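\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mv}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The duration of singularities of the pentagram map]{The duration of singularities \\ of the pentagram map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singularity of the pentagram map has a type, which records the vertices at which the polygon is degenerate. For every type and every number of sides $n\geq4$, we determine exactly which iterates of the map are defined at a generic polygon of that type. If the longest arithmetic progression of difference 1 or 2 in the type has $L$ terms, then the singularity lasts $L+1$ steps, except in an explicit resonant case where it lasts $L+2$. It never returns. In particular, Glick's conjecture on singularity confinement for even $n$ holds. The main ingredient is a Hall-type criterion for the vanishing of the $F$-polynomials.
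\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Intersecting consecutive shortest diagonals of a polygon gives a new polygon. This operation is the pentagram map $T$ of R. Schwartz \cite{S1}, and it is known to be integrable in several senses \cite{OST,So,W}. Following Grammaticos, Ramani, and Papageorgiou \cite{GRP}, one expects the singularities of such a map to be \emph{confined}: where $T$ is undefined, some higher iterate should be defined. This paper determines, for generic singularities, which iterates these are.

The natural domain of $T$ consists of \emph{twisted $n$-gons}. These are suitably nondegenerate sequences $A=(A_i)$ of points of the projective plane such that one projective transformation takes $A_i$ to $A_{i+n}$ for all $i$. Fix $n\geq4$, and write $\mathcal P_n$ for the space of their projective equivalence classes. The map $T$ is singular at $A$ when $A_{i-2},A_i,A_{i+2}$ are collinear for some $i$. Accordingly, a \emph{type} is a nonempty set $S\subseteq\Z$ with $S+n=S$, and $X_S\subseteq\mathcal P_n$ is the locus where this collinearity holds for all $i\in S$.

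Confinement for the pentagram map was observed by Schwartz and first proved, for certain types, by Glick \cite{G2}. Suppose that $S$ is, modulo $n$, an arithmetic progression with difference 1 or 2 and with $l<n/3-1$ terms. Glick showed that a generic singularity of this type lasts $l+1$ steps \cite[Theorems 4.2 and 4.5]{G2}. For odd $n$ and any $S\neq\Z$, he proved that it lasts at most $n$ steps. For even $n$ he conjectured the same bound, provided that $S$ contains neither all even nor all odd integers \cite[Conjecture 4.9]{G2}. He also noticed that nearby progressions can interact: the type $\{3,4,7,8\}$ lasts one step longer than $\{3,4\}$. Later work on singularities of $T$ has concentrated on highly degenerate polygons and the Devron property \cite{G3,ATM}. We know of no further results on the duration of a given type.

We find a formula for the duration that is valid for all $n$ and $S$. Let $L=L(S)\leq\infty$ be the largest number of terms in an arithmetic progression of difference 1 or 2 contained in $S$. Call $S$ \emph{resonant} if $L$ is finite and $S$ contains two distinct intervals of $L$ consecutive integers which differ by an even translation of size at most $2L$. Put
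\begin{equation}\label{eqm}
m(S)=\begin{cases}L+2,& S\text{ resonant},\\ L+1,&\text{otherwise}.\end{cases}
\end{equation}
Our main result, Theorem \ref{thmMain}, is that \emph{$T^k$ is singular everywhere on $X_S$ for $1\leq k\leq m(S)$, and is nonsingular at a generic point of $X_S$ for every $k>m(S)$}. Glick's conjecture follows, as do the sharpness of the bound $n$ and the failure of confinement for the types he excluded. The type $\{3,4,7,8\}$ is the smallest resonant one.

The iterates of $T$ are built from $F$-polynomials, which are sums over alternating sign matrices \cite{G1}. As in \cite{G2}, restricting to $X_S$ removes the matrices with a 1 in certain positions. The obstacle, pointed out there, is that the remaining terms may cancel. In \cite{G2} it is avoided by treating cases where only one or two matrices remain. We show that the sum never cancels completely, and we give a simple test for it to be nonempty (Theorem \ref{thmHall}).

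Section \ref{secBack} recalls the formulas for $T^k$. Section \ref{secDet} writes the $F$-polynomials as determinants and states the vanishing criterion. The criterion is proved for $k\geq n$ in Section \ref{secLarge} by a perturbation argument. For $k<n$, Section \ref{secASM} constructs certain alternating sign matrices, Section \ref{secCancel} shows that their terms survive, and Section \ref{secInd} handles the remaining cases by induction. Section \ref{secSing} deduces the main result.

Throughout, congruences are modulo 2, and ASM stands for alternating sign matrix. This is a square integer matrix in which all initial partial sums of rows and columns are 0 or 1, and all full sums are 1.

\section{Pentagram map background}\label{secBack}
We follow the conventions of \cite{G2}. Vertices are indexed by $\Z$ or by $\frac12+\Z$, and $T$ exchanges the two index sets. Schwartz \cite{S2} introduced coordinates $x_j$, with $x_{j+2n}=x_j$, on polygons of either kind. For a vertex index $i$ of $A$ let $v_i=x_{2i}x_{2i+1}$. Then
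\begin{equation}\label{eqT}
x_{2i}(T(A))=x_{2i+1}\frac{1-v_{i+1}}{1-v_{i-1}},\qquad
x_{2i+1}(T(A))=x_{2i}\frac{1-v_{i-1}}{1-v_{i+1}}.
\end{equation}
We regard $T^k$ as a rational map of the torus $(\mathbb C^*)^{2n}$. It is \emph{singular} at $A$ if one of its coordinates is not regular at $A$. By \eqref{eqT}, it preserves the volume form $\bigwedge dx_j/x_j$ up to sign.

The $y$-parameters are $y_{2i}=-1/v_i$ and $y_{2i+1}=-x_{2i+1}x_{2i+2}$. They range over all $2n$-periodic sequences of nonzero numbers with $y_1\cdots y_{2n}=1$. The locus $X_S$ is given by $y_{2i}=-1$ for $i\in S$ \cite[Lemma 7.2]{G1}, so it is irreducible.

The $F$-polynomials are the polynomials in the $y_j$ determined by $F_{j,-1}=F_{j,0}=1$ and
\begin{equation}\label{eqF}
F_{j,k+1}F_{j,k-1}=F_{j-3,k}F_{j+3,k}+M_{j,k}F_{j-1,k}F_{j+1,k},
\end{equation}
where $M_{j,k}=\prod_{i=-k}^k y_{j+3i}$. For polygons indexed by $\Z$, only the $F_{j,k}$ with $j+k$ odd are needed, and we consider only these. For the other index set the parities are exchanged.

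\begin{thm}[{\cite[Theorems 1.2 and 4.2]{G1}}]
Let $A$ be indexed by $\Z$. Up to a factor which is a signed Laurent monomial in the coordinates of $A$, the coordinate $x_j(T^k(A))$ equals
\begin{equation}\label{eqTx}
\frac{F_{j+2,k-1}F_{j-3,k}}{F_{j-2,k-1}F_{j+1,k}}\quad(j+k\text{ even}),\qquad
\frac{F_{j-3,k-1}F_{j+2,k}}{F_{j+1,k-1}F_{j-2,k}}\quad(j+k\text{ odd}).
\end{equation}
Moreover, for $j+k$ even,
\begin{equation}\label{eqTy}
y_j(T^k(A))=M_{j,k}\frac{F_{j-1,k}F_{j+1,k}}{F_{j-3,k}F_{j+3,k}}.
\end{equation}
\end{thm}

\section{The $F$-polynomials as determinants}\label{secDet}
Solutions of recurrences like \eqref{eqF} are known to be sums over ASMs \cite{RR} and determinants of networks \cite{DF,KV}. We derive a version of these facts suited to $X_S$.

A \emph{window} of size $k$ is a $k\times k$ array in which the cell in row $i$ and column $l$ has the \emph{label} $i+2l+t$, for a fixed integer $t$. The window of $F_{j,k}$ is the one with $t=(j-3k-3)/2$. Give each cell with label $p$ two weights $c_p,d_p$, and put $\omega_p=1-c_pd_p$.

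Consider paths through a window $W$ which travel right and down. A path picks up the factor $c_p$ in a cell where it turns downward, and $d_p$ in a cell where it turns rightward. Let $N(W)_{il}$ be the total weight of the paths which enter row $i$ from the left and leave column $l$ at the bottom. Put $D(W)=\det N(W)$.

A \emph{crossing} of an ASM is a zero entry such that the entries to its left sum to 0 and those above it sum to 1. For an ASM $A$, let $\mu(A)$ be the product of the $c_p$ over its 1's and the $d_p$ over its $-1$'s. Then
\begin{equation}\label{eqASM}
D(W)=\pm\sum_A\mu(A)\prod_{\text{crossings}}(c_pd_p-1).
\end{equation}
To see this, sweep through the cells from the northwest, ordering the current edges from southwest to northeast. Each cell acts on two adjacent edges by $\left(\begin{smallmatrix}c_p&1\\1&d_p\end{smallmatrix}\right)$, and $\pm D(W)$ is a minor of the product of these matrices. The Cauchy--Binet formula expands it over sets of occupied edges. Such sets correspond to ASMs: a horizontal edge is occupied when the partial row sum is 0, and a vertical edge when the partial column sum is 1.

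\begin{prop}\label{propDet}
Let $W$ be the window of $F_{j,k}$. Under the substitution
\begin{equation}\label{eqSub}
y_{2p}=-\frac1{\omega_p},\qquad y_{2p+3}=-\omega_{p+2}\frac{d_pd_{p+3}}{d_{p+1}d_{p+2}},
\end{equation}
we have $F_{j,k}=\nu(W)D(W)$. Here $(-1)^k\nu(W)$ is the product of the $d_p$ on the main diagonal of $W$, divided by the product of the $\omega_p$ on and below that diagonal.
\end{prop}
\begin{proof}
The cases $k=0,1$ are immediate. Let $W$ be the window of $F_{j,k+1}$, and let $p$ be the label of its southwest cell. Its corner subwindows $NW,SE,NE,SW$ of size $k$ belong to $F_{j-3,k},F_{j+3,k},F_{j+1,k},F_{j-1,k}$. Its central subwindow $C$ of size $k-1$ belongs to $F_{j,k-1}$.

Subtract multiples of the last row of $N(W)$ from the other rows so as to cancel the paths that turn rightward in the southwest cell. The new matrix counts paths with that turn forbidden, and with weight $\omega_p$ for passing vertically through that cell. Its determinant is still $D(W)$, and its southwest minor is still $D(SW)$. The first column and the last row of cells act by triangular matrices. Hence the northwest, southeast, northeast and central minors are $\omega_pD(NW)$, $D(SE)$, $D(NE)$ and $D(C)$. The Desnanot--Jacobi identity gives
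\[
D(W)D(C)=\omega_pD(NW)D(SE)-D(NE)D(SW).
\]
Comparing factors cell by cell,
\[
\nu(W)\nu(C)=\omega_p^{-1}\nu(NW)\nu(SE)=-M_{j,k}\,\nu(NE)\nu(SW).
\]
So $\nu D$ satisfies \eqref{eqF}.
\end{proof}

Put $Q=\Z\setminus S$. Call a label \emph{open} if it lies in $Q$, and call a cell open if its label is. Consider the following condition on a window.
\begin{itemize}
\item[(H)] For every $r$ and every $r$ consecutive rows, at least $r$ columns have an open cell in those rows.
\end{itemize}

\begin{thm}\label{thmHall}
The polynomial $F_{j,k}$ vanishes identically on $X_S$ if and only if its window fails \textup{(H)}.
\end{thm}

For arbitrary sets of open cells, the existence of an ASM with all its 1's open is governed by a more complicated min-max condition; see \cite[Section 6.1]{BFMT}. Theorem \ref{thmHall} depends on the special form of the labels.

One direction is easy. The entries of an ASM in $r$ consecutive rows sum to $r$. Each column contributes at most 1, and at most 0 if it has no 1 in these rows. So (H) holds whenever some ASM has all its 1's in open cells. Now, given a point of $X_S$, we can solve \eqref{eqSub} recursively for nonzero $d_p$ and then for $c_p$. This gives $c_p=0$ for $p\in S$. If (H) fails, every term of \eqref{eqASM} is therefore zero.

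For the other direction, call the weights \emph{admissible} if
\[
c_p=0\ \ (p\notin Q),\qquad c_{p+n}=\lambda_pc_p,\qquad d_{p+n}=\lambda_p^{-1}d_p,
\]
where $\lambda_p\neq0$ depends only on the parity of $p$. For generic admissible weights, \eqref{eqSub} is $2n$-periodic and has product 1 over a period, so it comes from a point of $X_S$. It therefore suffices to prove the following.

\begin{prop}\label{propCore}
Let $n\geq1$ and $Q+n=Q$. If $W$ satisfies \textup{(H)}, then $D(W)\neq0$ for generic admissible weights.
\end{prop}

The proof occupies Sections \ref{secLarge}--\ref{secInd}. Translating $Q$, we assume that $t=0$, so the labels run from $3$ to $3k$. The cells with label $p$ form \emph{line $p$}. A \emph{gap} is a pair $q<q'$ of consecutive open labels, and its \emph{length} is $q'-q$. The \emph{copies} of a line or gap are its translates by $n\Z$, and a \emph{class} is a residue class modulo $n$.

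\begin{lem}\label{lemGaps}
Suppose that every row of $W$ has an open cell and that all gaps have length at most $k$. If \textup{(H)} fails, then two distinct gaps of length $k$ differ by an even translation of size at most $2k-2$.
\end{lem}
\begin{proof}
Restrict to $r$ rows that violate (H), so $r\geq2$. At least $k-r+1$ columns are empty, that is, without open cells. The labels of an empty column form an interval inside a gap. A gap $q<q'$ accounts for at most $\lceil(q'-q-r)/2\rceil\leq(k-r+1)/2$ empty columns, if it accounts for any. So at least two gaps are involved.

Suppose that exactly two are, with left ends $q_1<q_2$. Then equality holds throughout. Both gaps have length $k$, we have $r<k$, and empty columns start at each of the labels $q_1+1$, $q_2+1$ and $q_2+k-r$. Hence $q_1\equiv q_2$ and $q_2+k-r-(q_1+1)\leq2k-2$, which gives the conclusion.

Suppose that three or more are involved. Between empty columns in different gaps there is an open label, and it occurs in at least $\lfloor r/2\rfloor$ consecutive columns. There are at most $r-1$ nonempty columns. So $r$ is odd, and the nonempty columns form two runs of length $(r-1)/2$, each flanked by empty columns. But an open label in the first of the $r$ rows occurs in $(r+1)/2$ consecutive columns, a contradiction.
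\end{proof}

\section{Large windows}\label{secLarge}
\begin{prop}\label{propLarge}
Proposition \ref{propCore} holds when $k\geq n$.
\end{prop}
\begin{proof}
Take $\lambda_p=1$ if $n$ is odd, and $\lambda_p=(-1)^p$ if $n$ is even. Extend $W$ upward and to the right, and tile the resulting quadrant by $n\times n$ blocks. Negating all weights in one row only negates a row of $N(W)$. So we may assume that every block has the same weights as the southwest one.

Replace each $d_p$ by $\theta d_p$. Let $H,V,C,E$ be the path matrices of a block from left to right, top to bottom, left to bottom, and top to right. As $\theta\to0$,
\[
H,V=1+O(\theta),\qquad C=C_0+O(\theta),\qquad E=\theta E_0+O(\theta^2),
\]
where $(C_0)_{il}=c_{i+2l}$ and $(E_0)_{li}=d_{i+2l}$. Number the block rows from the bottom and the block columns from the left, starting at 0. The blocks $N_{IJ}$ of the path matrix of the quadrant satisfy
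\[
\sum_{I,J}N_{IJ}\,\xi^I\eta^J=\sum_{t\geq0}\Gamma(\xi\eta E\Gamma)^t,\qquad
\Gamma=(1-\eta H)^{-1}C(1-\xi V)^{-1}.
\]

Substitute $\xi/(1+\xi)$ and $\eta/(1+\eta)$ for $\xi$ and $\eta$, and divide by $(1+\xi)(1+\eta)$. On the left, this adds multiples of earlier block rows and columns to later ones, so the minor $D(W)$ is unchanged. On the right, it replaces $H,V$ by $H-1,V-1$. The $t$th term now contributes $O(\theta^{I+J-t})$ to block $(I,J)$, and it contributes only if $t\leq\min(I,J)$. Divide block $(I,J)$ by $\theta^{(I+J)/2}$ and let $\theta\to0$. The limit is block diagonal, with blocks $C_0(E_0C_0)^I$.

Write $k=en+r$ with $e\geq1$ and $0\leq r<n$. It remains to show that, generically, $C_0$ and $E_0$ are invertible and the southwest $r\times r$ minor of $C_0(E_0C_0)^e$ is nonzero.

For $\zeta^n=1$, define a function $\psi_\zeta$ on $\Z$. If $n$ is odd, let $\psi_\zeta(p)=\zeta^{p(n+1)/2}/\sqrt n$. If $n$ is even, let $\psi_\zeta(p)=\zeta^{\lfloor p/2\rfloor}\sqrt{2/n}$ when $(-1)^p=\zeta^{n/2}$, and $\psi_\zeta(p)=0$ otherwise. These functions are orthonormal on any $n$ consecutive integers. They satisfy $\psi_\zeta(p+2)=\zeta\psi_\zeta(p)$ and $\psi_\zeta(p+n)=\lambda_p\psi_\zeta(p)$.

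Write $c=\sum\hat c_\zeta\psi_\zeta$ and $d=\sum\hat d_\zeta\overline{\psi_\zeta}$. The $\hat d_\zeta$ are independent parameters. By (H), the set $Q$ meets the support of every $\psi_\zeta$, so generically no $\hat c_\zeta$ is zero. With $\Psi=(\psi_\zeta(i))_{i,\zeta}$ and $Z=(\zeta^l)_{\zeta,l}$, we have $C_0=\Psi\diag(\hat c)Z$ and $E_0=Z^*\diag(\hat d)\Psi^*$. Both are generically invertible, and
\[
C_0(E_0C_0)^e=n^e\,\Psi\diag(\hat c^{\,e+1}\hat d^{\,e})Z.
\]
Expand the required minor by Cauchy--Binet. Since $e\geq1$, different terms involve different monomials in the $\hat d_\zeta$. The minors of $Z$ that occur are nonzero, being of Vandermonde type. Some minor of $\Psi$ that occurs is nonzero, because $\Psi$ is invertible.
\end{proof}

\section{Constructing alternating sign matrices}\label{secASM}
In this section and the next, $2\leq k<n$ and $W$ satisfies (H). We also assume that $W$ is \emph{reduced}: no column has its only open cell in the first or last row. Thus
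\begin{equation}\label{eqRed}
\text{any $k-1$ consecutive labels in $[3,3k]$ include an open one.}
\end{equation}
Call an ASM \emph{rigid} if no other ASM has the same number of 1's and of $-1$'s on every line. We will construct a rigid ASM with all its 1's in open cells. The words ``by symmetry'' refer to the half turn of $W$, which takes line $p$ to line $3k+3-p$.

\subsection{Walks}
A row or column of an ASM is \emph{used at time $t$} if its entries with labels at most $t$ sum to 1. Labels increase along rows and columns. So a 1 on line $p$ needs its row and column to be unused at time $p-1$, while a $-1$ needs both to be used.

Let $\alpha,\beta\in[0,k+1]$ have opposite parity. In \emph{state} $\{\alpha,\beta\}$, the used rows are the positive integers among $\alpha-1,\alpha-3,\ldots$ and $\beta-1,\beta-3,\ldots$, and the used columns are the first $(\alpha+\beta-1)/2$. Every ASM starts in state $\{0,1\}$ and ends in state $\{k,k+1\}$.

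Let $\alpha'\in[0,k+1]$ with $\alpha'\equiv\alpha$, and put $p=\alpha+\alpha'+\beta$. In state $\{\alpha,\beta\}$, the cell of line $p$ in row $i$ can receive a 1 exactly when $\alpha<i<\alpha'$. It can receive a $-1$ exactly when $\alpha'<i<\alpha$. Filling all such cells is a \emph{move}
\[
\{\alpha,\beta\}\mv{p}\{\alpha',\beta\},\qquad p=\alpha+\alpha'+\beta.
\]
The move is \emph{positive}, \emph{negative} or \emph{trivial} according to the sign of $\alpha'-\alpha$. Given the state on either side of a move, the numbers of 1's and $-1$'s on line $p$ determine their positions, since all available cells are filled.

A \emph{walk} is a sequence of moves from $\{0,1\}$ to $\{k,k+1\}$ whose nontrivial moves have weakly increasing labels. We discard trivial moves. We also cancel consecutive moves with equal labels, which are inverse to each other. What remains defines a rigid ASM. Its first and last nonzero lines are \emph{full}, meaning that all their cells contain 1's. The half turn reverses a walk and replaces each $\alpha$ by $k+1-\alpha$. For example, when $k=5$ the walk
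\[
\{1,0\}\mv4\{3,0\}\mv7\{3,4\}\mv8\{1,4\}\mv{10}\{5,4\}\mv{11}\{5,2\}\mv{13}\{5,6\}
\]
gives
\[
\begin{pmatrix}0&0&1&0&0\\1&0&-1&1&0\\0&1&0&-1&1\\0&0&1&0&0\\0&0&0&1&0\end{pmatrix}.
\]

A line with label in $[k+1,2k+2]$ meets every row of its own parity. We distinguish cases according to the open labels in this range.

\subsection{Construction I}
Suppose that some parity $\eps\in\{0,1\}$ has no open label in $[k+1,2k+2]$. Let $q_1\leq k$ and $q_2\geq2k+3$ be consecutive among the open labels of that parity. Every row has an open cell, so $q_2-q_1\leq2k$. Put $\alpha_1=q_1-1$ and $\alpha_2=q_2-2k-1$, so that $2\leq\alpha_2\leq\alpha_1\leq k-1$. Choose $\tau\in\{k,k+1\}$ with $\tau\equiv\eps$, and put $\sigma=\eps+\tau\in[k,k+2]$.

The walk begins with the move to $\{\alpha_1,\eps\}$, which has label $q_1$. It ends with the move from $\{\alpha_2,\tau\}$, which has label $q_2$. If there is an open label $s=\alpha+\sigma$ with $\alpha_2\leq\alpha\leq\alpha_1$, join these states by
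\[
\{\alpha_1,\eps\}\longrightarrow\{\alpha,\eps\}\mv{s}\{\alpha,\tau\}\longrightarrow\{\alpha_2,\tau\}.
\]
The labels increase because $\eps<\alpha_2\leq\alpha_1<\tau$.

Otherwise there is a gap $s_1<s_2$ with $s_1<\alpha_2+\sigma$ and $s_2>\alpha_1+\sigma$. By \eqref{eqRed} we have $s_2-s_1\leq k-1\leq\tau-\eps$, and hence $q_1<s_1<s_2<q_2$. For $\alpha\in\{\alpha_1,\alpha_2\}$, the numbers $\beta=s_1-\alpha-\eps$ and $\beta'=s_2-\alpha-\tau$ satisfy $\eps<\beta'\leq\beta<\tau$. So the labels increase in
\[
\{\alpha,\eps\}\mv{s_1}\{\alpha,\beta\}\longrightarrow\{\alpha,\beta'\}\mv{s_2}\{\alpha,\tau\}.
\]
If $\alpha_1+\alpha_2+\eps<s_1$, lower $\alpha_1$ to $\alpha_2$ before these three moves. If not, then $\alpha_1+\alpha_2+\tau>s_2$, and we lower it after them.

\subsection{Openings and closings}
From now on, both parities have open labels in $[k+1,2k+2]$. Let $a$ and $z$ be the first and last open labels in this range. Let $u$ be the open label before $a$, and $w$ the one after $z$. There are two exceptions. If $a=k+1$, we instead take $u\in\{1,2\}$ with $u\equiv a$. If $z=2k+2$, we take $w\in\{3k+1,3k+2\}$ with $w\equiv z$. Moves with these exceptional labels will be trivial.

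Let $\eps\in\{0,1\}$ be the parity of $u$. Given $h\in\{k-1,k,k+1\}$ with $h\not\equiv a$, put
\[
b=a-h-\eps,\qquad r=u+a-h-1.
\]
Then $u\leq r\leq a$, and \eqref{eqRed} gives $0\leq b\leq u-1$. The \emph{opening} with parameter $h$ consists of the two moves
\begin{equation}\label{eqOpen}
\{1-\eps,\eps\}\mv{u}\{u-1,\eps\}\mv{r}\{b,\eps\}
\end{equation}
followed by
\begin{align*}
&\{b,\eps\}\mv{a}\{h,\eps\}&&\text{if }u\equiv a,\\
&\{b,\eps\}\mv{a}\{b,h\}\mv{a+1}\{\eps+1,h\}&&\text{if }u\not\equiv a.
\end{align*}
For $f\in\{0,1,2\}$ with $f\not\equiv z$, the \emph{closing} with parameter $f$ is defined by symmetry, with $k+1-f$ in the role of $h$. Its last two labels are $r'=w+z-2k-1-f$ and $w$.

\subsection{Construction II}
Suppose that $a\not\equiv z$. Choose $f\equiv a$, in $\{0,1\}$ if $u\equiv a$ and in $\{1,2\}$ otherwise. Choose $h\equiv z$, in $\{k,k+1\}$ if $w\equiv z$ and in $\{k-1,k\}$ otherwise. The opening ends at $\{f,h\}$ and the closing begins there, so we concatenate them. Two situations need an adjustment.

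First, the move with label $a+1$ is positive if $b=0$ and $\eps=1$. Then $a=k+2$, $h=k+1$ and $w\equiv z$. We omit that move and take $f=0$. The symmetric situation is treated in the same way.

Second, the labels are out of order if $u\not\equiv a$, $w\not\equiv z$ and $z=a+1$. Here we exchange the roles of $a$ and $z$, taking $h\in\{k,k+1\}$ and $f\in\{0,1\}$. This is possible because $z-u$ and $w-a$ are at most $k$. The labels become $u,r,z,a,r',w$, with $u<r<a$ and $z<r'<w$. The two middle moves are positive, so they use disjoint rows and columns and can be made in either order. We again get an ASM whose first and last lines are full. It is rigid: the outer moves force the states at times $a-1$ and $z$, and each row meets only one of the lines $a,z$.

\subsection{Construction III}
Suppose that $a\equiv z$. Here and in Construction IV, fix an open label $s$ of the other parity between $a$ and $z$. Assume first that $u\equiv a$ and $w\equiv z$. Choose $\tau\in\{k,k+1\}$ with $\tau\equiv a$, and put
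\[
\beta=s-\eps-\tau,\qquad h=\max(\tau-1,\beta),\qquad f=\min(\eps+1,\beta).
\]
Then $0\leq\beta\leq k+1$. Join the opening to the closing by
\[
\{h,\eps\}\longrightarrow\{\beta,\eps\}\mv{s}\{\beta,\tau\}\longrightarrow\{f,\tau\}.
\]
Unless trivial, the outer two moves are negative, with labels $s-1$ and $s+1$. So this is a walk.

\subsection{Construction IV}
Up to symmetry, the remaining case is $a\equiv z$ and $u\not\equiv a$. Let $l_s$ be the first column met by line $s$, and $l_z$ the last column met by line $z$. Put $\gamma_2=k-l_z$. Call the case \emph{mixed} if $w\equiv z$ and $\gamma_2>0$, and \emph{plain} otherwise. Take $h\in\{k-1,k\}$ in the mixed case and $h\in\{k,k+1\}$ in the plain case. Take $f\in\{0,1\}$.

Before line $a$ we make the moves \eqref{eqOpen}. They use the first $\gamma_1=(a-h-1)/2$ columns and the top $\gamma_1$ rows of the parity of $s$. After line $z$ we make the last two moves of the closing. They begin with the last $\gamma_2$ columns unused, along with the bottom $\gamma_2$ rows of the parity of $w$.

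Let $K$ be the number of rows of the parity of $s$. Put $g=(z-a)/2$ and $e=l_s+K-\gamma_1-1$. Place 1's
\begin{itemize}
\item on line $a$ in columns $\gamma_1+1,\ldots,e-g$,
\item on line $s$ in columns $e-g+1,\ldots,e$,
\item on line $z$ in columns $e+1,\ldots,l_z$.
\end{itemize}
In the mixed case, also place a $-1$ on line $s-1$ and a 1 on line $s$ in each of the columns $l_s,\ldots,e-g$. If $s=a+1$, these $-1$'s cancel the 1's on line $a$.

Let $\delta=1$ if $h=k-1$, and $\delta=0$ otherwise. The rows $h-1,h-3,\ldots$ number $k-K-\delta=l_z-\gamma_1-g$. Therefore
\[
(e-g)-l_s+1=\gamma_2-\delta\geq0.
\]
Since also $\gamma_1<l_s$ and $e\leq l_z$, all the ranges of columns make sense. The 1's on lines $a$ and $z$ occupy each of the rows $h-1,h-3,\ldots$ once. In the plain case, the rows unused at time $z$ are the bottom $\gamma_2$ of the parity of $s$. In the mixed case, line $s$ uses all the remaining rows of its parity, and the $-1$'s free the lowest $\gamma_2-\delta$ rows used by line $a$. Together with row $k$ when $\delta=1$, these are the bottom $\gamma_2$ rows of the parity of $z$. In both cases we reach the required state, so we have an ASM.

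For rigidity, note that the states at times $a-1$ and $z$ are forced. The rows of the parity of $s$ then force line $s$. In the mixed case the 1's on line $z$ must lie to the right of column $e$, which forces line $z$. In both cases only two lines remain. A matrix supported on two lines, with all row and column sums zero, must vanish. Indeed, its top nonzero row would have a nonzero entry on the later line, and that column would need another nonzero entry higher up.

The first nonzero line of this ASM is full if $\gamma_1>0$, and the last is full if $\gamma_2>0$.

\section{Ruling out cancellation}\label{secCancel}
Rigidity alone is not enough, because copies of a line share their weights. View $\mu(A)$ as a Laurent monomial in $\lambda_0,\lambda_1$ and one period of the weights. Call an ASM $B$ a \emph{rival} of $A$ if $\mu(B)=\mu(A)$. A rival has the same numbers of 1's and of $-1$'s as $A$ in each class. Suppose that no class carries both a 1 and a $-1$ of $A$, and that $A$ is its own only rival. Then $\mu(A)$ is divisible by no $c_pd_p$, so its coefficient in \eqref{eqASM} is $\pm1$. We then say that $A$ is \emph{isolated}.

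Call $Q$ \emph{minimal} if removing any class from it destroys (H) for $W$. Call $W$ \emph{paired} if $n$ is even, $k\geq3$, and $[3,3k]$ contains two consecutive copies of a gap of length $k-1$.

\begin{prop}\label{propIso}
If $Q$ is minimal and $W$ is reduced and not paired, then the ASM $A$ constructed in Section \ref{secASM} is isolated.
\end{prop}

We need two lemmas. Let $R_A(t,\eps)$ be the number of rows of parity $\eps$ used at time $t$. Let $\gamma_A(t)=R_A(t,0)+R_A(t,1)$, which is also the number of used columns.

\begin{lem}\label{lemInv}
If $B$ is a rival of $A$, then for all $t$ and $\eps$,
\[
\sum_{j\in\Z}(R_B-R_A)(t+jn,\eps+jn)=0,\qquad
\sum_{j\in\Z}(\gamma_B-\gamma_A)(t+jn)=0.
\]
\end{lem}
\begin{proof}
Fix a large $J$. Let $\phi(p)$ count the $j\leq J$ with $p\leq t+jn$ and $p\equiv\eps+jn$. On the labels of $W$, the difference $\phi(p)-\phi(p+n)$ depends only on the parity of $p$. So there are admissible weights with $d_p=\theta^{-\phi(p)}$ on $W$, and $c_p=\theta^{\phi(p)}$ on its open cells. The exponent of $\theta$ in $\mu(A)$ is then $\sum_{j\leq J}R_A(t+jn,\eps+jn)$. This proves the first identity. Summing over $\eps$ gives the second.
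\end{proof}

Let $p$ and $p'$ be the first and last nonzero lines of $A$.

\begin{lem}\label{lemEnd}
Suppose that line $p$ is full, that $p'\leq p+2n$, and that all rows of the parity of $p+n$ are used at time $p+n$. Then every rival $B$ agrees with $A$ on all lines up to and including $p$.
\end{lem}
\begin{proof}
Each $R_A(p+jn,p+jn)$ is as large as it can be for any ASM. By Lemma \ref{lemInv}, $B$ also uses the rows $p-2,p-4,\ldots$ at time $p$. We show by induction on $l$ that column $l$ of $B$ has a 1 on line $p$ and only zeros above it. There is no $-1$ above line $p$ in this column, since it would need a 1 to its left. Row $p-2l$ is used at time $p$ and is zero to the left of column $l$, so it has a 1 in that column. A further 1 above it would require a $-1$ between the two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propIso}]
Let $B$ be a rival of $A$. By rigidity, it is enough to show that $A$ and $B$ have the same counts on each line. Each line of $A$ carries entries of one sign. In every case below, each $-1$ of $A$ lies either on a line that is not open or on a line with no other copy in $[p,p']$. So no class carries both signs.

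\medskip\noindent\emph{Case 1: $p'-p\leq n$, and one of the lines $p,p'$ is full.}
By symmetry let it be $p$. By Lemma \ref{lemEnd}, $B$ agrees with $A$ through line $p$. Each $\gamma_A(p+jn)$ is as large as possible, so Lemma \ref{lemInv} gives $\gamma_B(p+n)=k$. Then $B$ has no later entries. Indeed, the top row containing such entries would have a $-1$ followed by a 1, and that 1 would need a $-1$ above it after time $p+n$. So $B$ is supported on $[p,p+n]$, and its class counts determine its line counts.

\medskip\noindent\emph{Case 2: neither of the lines $p,p'$ is full.}
This happens only in Construction IV with $\gamma_1=\gamma_2=0$. Then $a=k+2$, $z\geq2k+1$, and $A$ is a permutation matrix on lines $a,s,z$ with line $s$ full. By minimality $Q=\{a,s,z\}+n\Z$. So $u=z-n$, and $n$ is odd.

If $s-n\geq3$, then all gaps of $\{a,s\}+n\Z$ are shorter than $k$. If $s+n\leq3k$, the same holds for $\{s,z\}+n\Z$. Both sets meet every row, so either possibility contradicts minimality by Lemma \ref{lemGaps}. Hence line $s$ has no other copy in $W$, and it is full in $B$. The other 1's of the permutation matrix $B$ lie in rows of the parity of $a$, hence on lines $a$ and $z$. The counts agree.

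\medskip\noindent\emph{Case 3: Construction I with $q_2-q_1>n$.}
The open label $q_1+n$ lies between $q_1$ and $q_2$, so $n$ is odd. We have $q_2-n\leq\alpha_2+\sigma$ and $\alpha_1+\sigma\leq q_1+n$. So the nonzero lines of $A$ of parity opposite to $q_1$ lie in $[q_2-n,q_1+n]$. Thus Lemma \ref{lemEnd} applies at both ends, and $B$ agrees with $A$ outside the open interval $(q_1,q_2)$.

The lines just mentioned have no other copies in that interval, so their counts agree. The remaining entries are $-1$'s in the classes of the moves lowering $\alpha_1$ to $\alpha_2$. The row sums force $B$ to have as many of these as $A$ in rows of the parity of $q_1$, which accounts for all of them. Since $q_2-q_1<2n$, each class has at most one line of this parity in the interval. The counts agree.

\medskip
There remain Constructions II--IV with $p'-p>n$. If $p\geq a$, then $p+n$ is an open label which is at least $2k+2$, and so is at least $p'$. Hence $p=u$, and by symmetry $p'=w$. In particular $k+2\leq a<z\leq2k+1$. The consecutive open labels $u+n$ and $a+n$ satisfy $u+n<w\leq a+n$. Therefore
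\[
z=u+n,\qquad w=a+n.
\]
Let $G=a-u=w-z$, so $G\leq k-1$. Any entries of $B$ strictly between $u$ and $a$ are $-1$'s on lines $r$ and $r'-n$.

\medskip\noindent\emph{Case 4: $G$ is odd.}
The rows of $A$ unused at time $z$ have the parity of $w$, which is not that of $z$. So Lemma \ref{lemEnd} applies, and by symmetry it applies at the other end. Thus $B$ agrees with $A$ outside $(u,w)$. Lines in $[a,z]$ have no other copies in $(u,w)$, so their counts agree. Before line $a$, only rows of the parity of $u$ have been used. Since $r'-n\not\equiv u$, line $r'-n$ of $B$ is zero. By symmetry so is line $r+n$. All counts agree.

\medskip\noindent\emph{Case 5: $G$ is even.}
If $n$ is odd, we are in Construction II with $h\geq k$ and $f\leq1$. If $n$ is even, we are in Construction III. There $1\leq\beta\leq k$, so $h=\tau-1$ and $f=\eps+1$. Also $G\leq k-2$, because $W$ is not paired. As in Case 2, minimality and Lemma \ref{lemGaps} give $s-u\geq k$ and $w-s\geq k$. Hence for even $n$,
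\begin{equation}\label{eqEven}
n\geq k+2,\qquad u\leq k-1,\qquad z-s\geq3,\qquad s-n\leq a-k.
\end{equation}
For either parity of $n$ we get $r<a$, and by symmetry $z<r'$. The number $r'-n-r=n-2k+h-f$ is even and at least $-1$, so $r'-n\geq r$.

A $-1$ of $B$ between $u$ and $a$ thus lies on a line at least $r$. Its row has the parity of $u$ and is at most $u-2$, since it was used at time $u$. So its column exceeds $(r-u)/2=\gamma_A(a-1)$. By symmetry,
\begin{equation}\label{eqStar}
\text{a $-1$ of $B$ between $z$ and $w$ has column at most $\gamma_A(z)$.}
\end{equation}

We claim that $A$ and $B$ use the same columns at each of the times $u$, $a-1$, $z$, $w-1$. Lemma \ref{lemInv} gives
\[
\gamma_B(u)+\gamma_B(z)\geq\gamma_A(u)+\gamma_A(z).
\]
At time $t$ only the columns up to $(t-1)/2$ can be used. At times $u$ and $z$ the matrix $A$ uses all of these, except that it misses column $l=(z-1)/2$ when $f=2$. So for $f\leq1$ the claim holds at these two times.

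If $f=2$, then $n$ is even and $u,z$ are odd. Using column $(u-1)/2$ at time $u$ requires a 1 in row 1, and so does using column $l$ at time $z$. Hence $B$ misses exactly one of these two columns, and no others. The symmetric reasoning shows that, whatever $h$ is, at time $w-1$ the matrix $B$ uses no column that meets line $w$ above row $k$. Column $l$ meets line $w$ in row $G+1<k$. If it were used at time $z$, it would contain a $-1$ contradicting \eqref{eqStar}. This proves the claim at times $u$ and $z$. The other two times follow by symmetry.

So $A$ and $B$ have their $-1$'s between $u$ and $a$ in the same columns. In $B$, the one in column $\gamma_A(a-1)+i$ lies in a row at least $u-2i$. These rows are distinct, of the parity of $u$, and at most $u-2$. By induction on $i$, all these entries lie on line $r$. Thus $A$ and $B$ agree between $u$ and $a$, and likewise between $z$ and $w$.

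Suppose that $n$ is odd. Then $A-B$ is supported on the pairs of lines $a+jn$, $z+jn$. By the claim, its column sums vanish on each pair separately. If $A-B\neq0$, its top nonzero row can therefore have nonzero entries only on the lines $a+jn$. A row meets at most one of these lines, because $n$ is odd and $n>k$. But the row sum is zero. Hence $A=B$.

Suppose that $n$ is even, and put $\rho=b-1$. Then $\rho\equiv u$ and $a-k-2\leq\rho\leq a-k$. The $-1$'s on line $r$ lie below row $\rho$. So do those on line $r'$, whose rows are at least $w-2k>a-k$.

For $1\leq t\leq\rho$ with $t\equiv u$, let $C_t$ be the set of columns in which $A$ has a 1 on line $u$ or line $z$ within the first $t$ rows. Its size is $t/2+t/2$ if $u$ is even, and $(t+1)/2+(t-1)/2$ if $u$ is odd. In $B$, each such column is used at time $u$ or $z$ respectively, and it has no further nonzero entry in the first $\rho$ rows. Indeed, either its next entry lies on line $r$ or $r'$, or it is still used at time $a-1$ or $w-1$. In the second case it does not reach line $a$ or $w$ before row $k$. The first $t$ rows of $B$ sum to $t=|C_t|$. Therefore every column outside $C_t$ has sum zero in these rows.

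Now suppose that $B$ has a 1 before line $u$, in cell $(i,l)$. It lies on line $a-n$ or $s-n$. By \eqref{eqEven}, its label is at most $u-3$ and $i\leq\rho$. Choose $t\in\{i,i+1\}$ with $t\equiv u$. Then $t\leq\rho$ and $l\notin C_t$. So $t=i+1$, and there is a $-1$ in cell $(t,l)$. In particular, no 1 before line $u$ lies in a row of the parity of $u$. But the $-1$ just found needs such a 1 to its left.

Hence $B$ has no entries before $u$, and by symmetry none after $w$. By the claim, lines $u$ and $w$ of $B$ are full. The class counts now determine the counts on $[a,z]$.
\end{proof}

\section{Shrinking a window}\label{secInd}
\begin{proof}[Proof of Proposition \ref{propCore}]
We use induction on $k$, for all $n$ at once. The cases $k\leq1$ are trivial. Setting weights to zero, we may assume that $Q$ is minimal. By Propositions \ref{propLarge} and \ref{propIso}, we may assume that $k<n$ and that $W$ is either not reduced or paired.

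In each case we delete one or two rows from the top or bottom of $W$. We also delete the same number of columns, none of which has an open cell in the remaining rows. The resulting array $W'$ inherits (H). We will check two things.
\begin{enumerate}
\item $D(W)$ is a generically nonzero multiple of $D(W')$.
\item In the remaining rows, the deleted columns lie inside distinct copies of one gap. For every other copy of that gap, the open cells beyond it are at least two columns away from $W$.
\end{enumerate}
In (2), the rows are extended indefinitely in both directions.

These two facts complete the induction. If $W'$ has size at most 1, then (1) suffices. Otherwise the gap has length at least 3. Deleting a column lowers the labels to its right by 2. So by (2), $W'$ is a window for the $(n-2)$-periodic set obtained from $Q$ by shortening every copy of the gap by 2. Outside these copies, its weights are generic admissible weights for that set. The weights inside them do not affect \eqref{eqASM}, since no column of $W'$ has open cells on both sides of a copy. So $D(W')\neq0$ by induction.

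\medskip\noindent\emph{The window is not reduced.}
Suppose a column has only one open cell, in the first or last row. In every ASM contributing to \eqref{eqASM}, that cell holds the only nonzero entry of its row and its column. The crossings in that row, and the number of crossings in that column, do not depend on the ASM. So deleting the row and the column satisfies (1).

By symmetry let the open cell be in row 1. Its label $q$ is odd and begins a gap of length at least $k$. Delete its row and column. Every other copy of the gap at an even distance also gives a column whose only open cell is in row 1. By (H) that column lies outside $W$, so (2) holds for such copies.

If $n$ is odd, there are also copies with an even left end $q^\circ$. Each gives two adjacent columns, $q^\circ/2-1$ and $q^\circ/2$. Below row 1, the first can be open only in row 2, and the second only in row $k$. If neither column is in $W$, then (2) holds for this copy. These pairs of columns recur with period $n>k$, so at most one pair meets $W$. If one does, we also delete one of its columns in $W$, together with row 2 or row $k$ respectively. Both (1) and (2) now hold.

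\medskip\noindent\emph{The window is paired.}
Let $u<a$ and $u+n<a+n$ be the two gaps of length $k-1$. Put $l=\lfloor(u-1)/2\rfloor$ and $l'=l+n/2$. We delete columns $l$ and $l'$.

If $u$ is odd, these columns are open exactly in rows 1 and $k$, which we delete. A contributing ASM has 1's either at $(1,l),(k,l')$ or at $(k,l),(1,l')$. It has no other nonzero entries in these rows and columns. Up to a nonzero factor, the multiplier in (1) is
\[
c_uc_{a+n}\prod_{j=l}^{l'-1}(c_{k+2j}d_{k+2j}-1)\ \pm\ c_ac_{u+n}.
\]
The first term is divisible by $c_ad_a-1$ and the second is not, so this is nonzero.

If $u$ is even, the two columns are open in row 2 and possibly in row 1, and nowhere else. We delete rows 1 and 2. In a contributing ASM, these two rows together use exactly the columns $l$ and $l'$. So the 1 of row 1 lies in a column $j\in[l,l']$, and $j$ determines row 2. Up to sign, the multiplier in (1) is
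\[
c_{u-1}c_{u+n}(c_ud_u-1)+c_uc_{u+n-1}+c_uc_{u+n}\sum_{l<j<l'}c_{2j+1}d_{2j+2}.
\]
By (H) and periodicity, some label $2j+1$ with $l\leq j<l'$ is open. The term containing $d_{2j+2}$ cannot cancel, so the multiplier is nonzero.

For either parity of $u$, each other copy of the gap gives a further column with no open cell in the remaining rows. By (H) it lies outside $W$. This gives (2).
\end{proof}

This completes the proof of Theorem \ref{thmHall}.

\section{Singularity patterns}\label{secSing}
We return to polygons, so $n\geq4$. Recall $m(S)$ from \eqref{eqm}.

\begin{thm}\label{thmMain}
Let $S$ be any type. For $1\leq k\leq m(S)$, the map $T^k$ is singular at every point of $X_S$. For every $k>m(S)$, it is nonsingular at a generic point of $X_S$.
\end{thm}

\begin{lem}\label{lemLayers}
Let $k\geq1$. Some $F_{j,k}$ vanishes identically on $X_S$ if and only if $k<m(S)$.
\end{lem}
\begin{proof}
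We apply Theorem \ref{thmHall}. If $k\leq L$, some window has a row or column with no open cell. Suppose that $S$ is resonant and $k=L+1$. The two intervals then fill the first $k-1$ rows of two columns of a single window, which therefore fails (H).

If $k\geq L+1$, every row has an open cell and all gaps have length at most $L+1\leq k$. By Lemma \ref{lemGaps}, (H) can fail only if $k=L+1$ and $S$ is resonant.
\end{proof}

To pass from vanishing to singularity, we must know that the factors in \eqref{eqTx} do not cancel. Coprimality of this kind has been studied for the discrete Toda equation by Kanki, Mada, and Tokihiro \cite{KMT}. Here it follows from the simplest case of Lemma \ref{lemLayers}.

\begin{lem}\label{lemCoprime}
Let $\Pi$ be an irreducible hypersurface of the torus, and let $k\geq0$. Among the $F_{j,k-1}$ and $F_{j,k}$, with $j$ taken modulo $2n$, at most one vanishes on $\Pi$.
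\end{lem}
\begin{proof}
Call $k$ good if none of them vanishes on $\Pi$. Thus 0 is good. Let $k$ be good. Then $T^k$ maps a generic point of $\Pi$ into the torus. It is a local isomorphism there, because it preserves the volume form up to sign. So the closure $\Pi'$ of $T^k(\Pi)$ is an irreducible hypersurface.

By \eqref{eqF} and \eqref{eqTy},
\begin{equation}\label{eqOnePlus}
1+y_j\circ T^k=\frac{F_{j,k+1}F_{j,k-1}}{F_{j-3,k}F_{j+3,k}}\qquad(j+k\text{ even}).
\end{equation}
This identity holds for every $k$. Hence the ratios $U_{j,t}=F_{j,k+t}/(F_{j,t}\circ T^k)$ satisfy $U_{j,t+1}U_{j,t-1}=U_{j-3,t}U_{j+3,t}$. They have no zero or pole along $\Pi$ for $t=-1,0$, and so for all $t\geq-1$. Thus $F_{j,k+t}$ vanishes on $\Pi$ exactly when $F_{j,t}$ vanishes on $\Pi'$.

If no $F_{j,1}=1+y_j$ vanishes on $\Pi'$, then $k+1$ is good. Otherwise $\Pi'$ is the hypersurface $y_j=-1$ for exactly one $j$. Up to a shift of indices, this is $X_S$ for a single class $S$, for which $m(S)=2$. By Lemma \ref{lemLayers}, exactly one $F$-polynomial vanishes on $\Pi$ at level $k+1$, and none at levels $k+2$ and $k+3$. So $k+3$ is good, and the lemma follows by induction.
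\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
If $k>m(S)$, then by Lemma \ref{lemLayers} no factor in \eqref{eqTx} vanishes at a generic point of $X_S$. If $1\leq k\leq m(S)$ and $A\in X_S$, then some $F_{j,k-1}$ or $F_{j,k}$ vanishes at $A$. Let $\Pi$ be a component of its zero set passing through $A$. This polynomial occurs in a denominator in \eqref{eqTx}. By Lemma \ref{lemCoprime}, the corresponding numerator does not vanish on $\Pi$. So a coordinate of $T^k$ has a pole along $\Pi$, and it is not regular at $A$.
\end{proof}

For even $n$, the following contains \cite[Conjecture 4.9]{G2}.

\begin{cor}
If $S$ contains all even or all odd integers, then no iterate $T^k$ with $k\geq1$ is defined anywhere on $X_S$. For every other type, generic singularities are confined and last at most $n$ steps. The bound $n$ is attained for each $n\geq4$.
\end{cor}
\begin{proof}
In the first case $L=\infty$. Otherwise, $L\leq n-2$ unless $n$ is odd and $S$ omits exactly one class. That type has $L=n-1$. It is not resonant, because its intervals of length $L$ differ by multiples of $n$, and an even one is at least $2n$. So it has $m(S)=n$, and all the other types have $m(S)\leq L+2\leq n$. For even $n$, the complement of $\{0,1\}+n\Z$ is resonant with $L=n-2$, so it also has $m(S)=n$.
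\end{proof}

\begin{rem}
Theorem \ref{thmHall} also describes the polygon that emerges from a singularity. Let $m=m(S)$ be finite, let $A\in X_S$ be generic, and let $j\equiv m$. By \eqref{eqT}, $y_j\circ T^{m+1}=(y_j\circ T^m)^{-1}$. So \eqref{eqOnePlus} shows that $y_j(T^{m+1}(A))=-1$ exactly when the window of $F_{j,m-1}$ fails (H). For a single short progression, this gives the concurrences of sides found in \cite[Theorems 4.2 and 4.5]{G2}.
\end{rem}

\begin{rem}
The nonsingularity statement in Theorem \ref{thmMain} is generic. Special polygons in $X_S$ may remain singular for longer, and we do not classify them. Nor do we address the correctness of the straightedge algorithm of \cite[Section 8]{G2}.
\end{rem}

\end{document}
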